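\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}


\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title[Two-ended leaves by contracting paths]{Two-ended leaves of symmetric
band complexes of thin type: a proof by contracting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I.\,Dynnikov and A.\,Skripchenko proved that there are uncountably many symmetric
band complexes of thin type, with three bands and of rank three, in which almost
every leaf is a two-ended tree. We give a short elementary proof. The leaves are
built by repeatedly joining finite trees in a row, and by the Borel--Cantelli lemma
a typical point is only finitely often in the first or last tree of its row.
The same picture gives the asymptotic direction and the two ergodic components of
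the associated plane sections of a $3$-periodic surface.
\end{abstract}

\maketitle

\section{Introduction}

The question treated here goes back to S.\,P.\,Novikov's problem \cite{nov82} on the
curves in which a family of parallel planes cuts a $3$-periodic surface. When the
surface is the Fermi surface of a metal, these curves are the trajectories of
electrons in a uniform magnetic field. Their most complicated behavior, the chaotic
one, was found by I.\,Dynnikov \cite{dyn97}. In genus three it is governed by band
complexes of thin type with three bands \cite{dyn08}, and the central symmetry of a
Fermi surface makes symmetric complexes the relevant ones.

Complexes of thin type first appeared in the work of G.\,Levitt \cite{l93}. By results
of M.\,Bestvina and M.\,Feighn \cite{bf95} and of D.\,Gaboriau \cite{g96}, they always
have uncountably many one-ended and uncountably many two-ended leaves.
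I.\,Dynnikov and A.\,Skripchenko showed in \cite{ds14} that the two-ended ones can
have full measure, and in \cite{ds15} that this can happen in a symmetric complex
of rank three.

The proof in \cite{ds15} follows the Rips machine on an auxiliary complex with four
bands, keeping track of their widths and lengths. A matrix inequality shows that a
positive area survives. Contraction in the Hilbert metric gives unique ergodicity,
which turns positive measure into full measure. Imanishi's theorem and the general
theory of band complexes supply the remaining steps. The associated surface foliations
were later studied by P.\,Arnoux, J.\,Cassaigne, S.\,Ferenczi, and P.\,Hubert
\cite{acfh}, who obtained non-uniquely ergodic examples from an induction on
exchanges of nine intervals, and by I.\,Dynnikov, P.\,Hubert, and A.\,Skripchenko
\cite{dhs}, who compared the ergodic components of the surface foliation with those
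of the band complex.

We prove the theorem of \cite{ds15} from one observation about graphs: a step of the
renormalization contracts disjoint paths in the leaves, and nothing is attached to
the inner vertices of these paths (Lemma~\ref{contract}). This exhausts every regular
leaf by finite trees, from which its ends can be read off. Full measure comes directly
from the Borel--Cantelli lemma. No ergodicity, no explicit run of the Rips machine,
and no structure theory of band complexes is needed.

The complexes are those of \cite{ds15}. Our hypothesis on their parameters is
$\sum1/k_n<\infty$ in place of $k_{n+1}\geqslant2k_n$. That such a weakening is
possible, by a detour through the surface, is remarked at the end of \cite{ds15}.
The renormalization is the Rauzy induction for systems of isometries
\cite{dyn08,ahs}. In discrete geometry it appears as the fully subtractive algorithm,
and it has been used there to grow the leaf through the origin from finite pieces
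\cite{dv,bjjp}. The argument for rational independence in Lemma~\ref{widths} is taken
from \cite{dhs}. Comparing the total width of the bands with the length of the support
is a standard device, see \cite{glp94}.

Section~\ref{complexes} contains the whole proof of the theorem.
Section~\ref{sections} is a supplement, in which the same trees replace the
Rauzy--Veech induction used in \cite{ds15} to study plane sections.

\section{Band complexes}\label{complexes}

Our terminology is that of \cite{ds15}.

\begin{definition}
\emph{A band complex} $Y$ is made of a finite union $D\subset\mathbb R$ of disjoint
closed intervals, \emph{the support}, and finitely many \emph{bands}
$[a,b]\times[0,1]$, $a\leqslant b$. The two \emph{bases} $[a,b]\times\{0\}$ and
$[a,b]\times\{1\}$ of each band are glued to $D$ by translations, so that $dx$ is a
closed $1$-form on~$Y$. Consider the graph whose vertices are the points of $D$ and
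whose edges are the segments $\{x\}\times[0,1]$ of the bands. Its connected components
are \emph{the leaves} of $Y$. The valence of a vertex is the number of bases
containing it.

The vertical sides of the bands form \emph{the singular set}, and the leaves that miss
it are \emph{regular}. \emph{The periods} of $Y$ are the integrals of $dx$ over
integral $1$-cycles relative to the singular set. \emph{The rank} of $Y$ is the
dimension of their span over $\mathbb Q$. The complex is \emph{symmetric} if it has an
involution that takes bands to bands and $dx$ to $-dx$.
\end{definition}

\begin{definition}
\emph{A free arc} is a maximal open interval $J\subset D$ that lies in one base and
misses all the others. \emph{The collapse} from $J$ deletes $J$ and the edges at its
points, which splits one band in two. If an endpoint of $J$ becomes an isolated point
of the support carrying just one degenerate band, it is deleted together with this
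band. Thus a collapse deletes only vertices of valence one and their edges.

A band complex $Y$ is \emph{of thin type} if its regular leaves are trees (it is
\emph{annulus free}), all its leaves are dense in $Y$, and an infinite sequence of
collapses can be performed starting from $Y$.
\end{definition}

A property holds for \emph{almost every leaf} if the union of the leaves without it
has zero Lebesgue measure or, equivalently, meets $D$ in a null set.

\begin{theorem}[Dynnikov--Skripchenko \cite{ds15}]\label{main}
There are uncountably many symmetric band complexes $Y$ with the following properties:
\begin{enumerate}
\item $Y$ has three bands;
\item the rank of $Y$ is $3$;
\item $Y$ is of thin type;
\item almost every leaf of $Y$ is a tree with exactly two ends.
\end{enumerate}
\end{theorem}

The last two properties will come from Proposition~\ref{two-ends}. We begin by
choosing the widths of the bands. Let $k_1,k_2,\ldots$ be positive integers.

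\begin{lemma}\label{widths}
There are positive numbers $w_1,w_2,\ldots$ such that
\begin{equation}\label{rec}
w_n=k_n(w_{n+1}+w_{n+2})+w_{n+3}\quad\text{for all }n\geqslant1.
\end{equation}
The numbers $w_1,w_2,w_3$ are then linearly independent over $\mathbb Q$.
\end{lemma}

\begin{proof}
Put $w_n=1$ for $n>N$, define $w_N,\ldots,w_1$ by \eqref{rec}, and divide all terms by
$w_1$. This gives a point of the compact space $[0,1]^{\mathbb N}$. Any limit point as
$N\to\infty$ is a non-negative solution of \eqref{rec} with $w_1=1$. If some $w_n$
vanished, so would $w_{n+1}$ and $w_{n+2}$, and then $w_{n-1},\ldots,w_1$. So the
solution is positive.

For the second claim we follow \cite[Proposition~2.1]{dhs}. By \eqref{rec}, a
non-trivial integral relation $p_nw_n+q_nw_{n+1}+r_nw_{n+2}=0$ for $n=1$ produces one
for every $n$, with
$$(p_{n+1},q_{n+1},r_{n+1})=(q_n+k_np_n,\ r_n+k_np_n,\ p_n).$$
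Let $Q_n$ be the value at $(p_n,q_n,r_n)$ of the symmetric form
$$p^2+q^2+r^2-2pq-2qr-2rp=(p-q-r)^2-4qr.$$
Some two coefficients of each relation have a non-positive product, so
$Q_n\geqslant0$. But $Q_{n+1}=Q_n-4k_np_n^2$. Hence $p_n=0$ for all large $n$.
Then also $q_n=p_{n+1}=0$ and $r_n=p_{n-1}=0$ for large $n$, a contradiction.
\end{proof}

Fix such a sequence. By \eqref{rec} it decreases strictly to zero, and
$w_{n+1}<w_n/k_n$. Put
$$a_n=w_{n+1}+w_{n+2},\qquad s_n=w_n+w_{n+1}+w_{n+2},\qquad I_n=[0,s_n).$$
We will use the identities
\begin{equation}\label{id}
s_{n+1}=w_{n+3}+a_n,\qquad w_n=w_{n+3}+k_na_n,\qquad s_n=s_{n+1}+k_na_n.
\end{equation}

Let $Z$ be the band complex with support $D=[0,s_1]$ and three bands
$\mathcal B_i=[0,w_i]\times[0,1]$, $i=1,2,3$, the bases of $\mathcal B_i$ being glued
to $[0,w_i]$ and $[s_1-w_i,s_1]$.

Let $\Gamma_n$ be the graph with vertex set $I_n$ that has an edge
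$$\text{from }x\text{ to }x+s_n-w_j\quad\text{for each }j\in\{n,n+1,n+2\}
\text{ and each }x\in[0,w_j).$$
We call $x$ \emph{the origin} of this edge and $j\bmod3$ its \emph{color}. Paths may
follow edges in either direction. The graph $\Gamma_1$ consists of the leaves of $Z$
with the singular vertex $s_1$ and its three edges omitted. In particular, every
regular leaf is a component of $\Gamma_1$ that does not contain $0$.

By \emph{a chain} of $\Gamma_n$ we mean a path
$$y,\ y+a_n,\ \ldots,\ y+k_na_n,\qquad\text{where }w_{n+3}\leqslant y<s_{n+1},$$
made of edges with $j=n$. Its \emph{bottom} is $y$, its \emph{top} is $y+k_na_n$, and
its other vertices are \emph{inner}.

\begin{lemma}\label{contract}
\textup{(i)} The chains of $\Gamma_n$ are pairwise disjoint. Their inner vertices fill
the interval $U_n=[s_{n+1},w_n)$ and have valence two in $\Gamma_n$.

\textup{(ii)} Contracting every chain to its bottom turns $\Gamma_n$ into
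$\Gamma_{n+1}$. The edges that remain keep their origins and colors.

\textup{(iii)} If $y\in U_{n+1}$, then $y$ is the bottom of a chain of $\Gamma_n$, and
the two edges of $\Gamma_{n+1}$ at $y$ are attached in $\Gamma_n$ to opposite ends of
this chain.
\end{lemma}

\begin{proof}
By \eqref{id} the bottoms fill a half-open interval of length $a_n$. So the chains are
disjoint, their vertices fill $[w_{n+3},s_n)$, their inner vertices fill $U_n$, and the
origins of their edges fill $[w_{n+3},w_n)$. The contraction therefore maps $I_n$ onto
$I_{n+1}$ and fixes every point of $I_{n+1}$. The edges outside the chains are of two
kinds.

An edge with $j=n$ and $x<w_{n+3}$ goes from $x$ to $x+a_n=x+s_{n+1}-w_{n+3}$. Both
ends lie in $I_{n+1}$ and stay in place. These edges become the edges of
$\Gamma_{n+1}$ with $j=n+3$.

An edge with $j\in\{n+1,n+2\}$ goes from $x\in I_{n+1}$ to $y+k_na_n$, where
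$y=x+s_{n+1}-w_j$. Since $w_{n+3}\leqslant y<s_{n+1}$, it ends at the top of the chain
with bottom $y$. After the contraction it goes from $x$ to $y$. These edges become the
edges of $\Gamma_{n+1}$ with the same~$j$.

This proves (ii). It also completes (i), since no edge of either kind meets an inner
vertex. Finally, by (i) for $\Gamma_{n+1}$, both edges at $y\in U_{n+1}$ have $j=n+1$;
one starts at $y$ and the other ends there. In $\Gamma_n$ the first still starts at
$y$, and the second ends at the top of the chain with bottom $y$.
\end{proof}

Let $\pi_n:I_1\to I_n$ be the composition of the first $n-1$ contractions. For
$x\in I_1$ let $T_n(x)$ be the subgraph of $\Gamma_1$ that is contracted to the vertex
$\pi_n(x)$. Put $K_n=\prod_{j<n}(k_j+1)$.

\begin{lemma}\label{trees}
\textup{(i)} $T_n(x)$ is a tree with at most $K_n$ vertices, among which are $x$ and
$\pi_n(x)$. If $x$ lies on a regular leaf, this leaf is the union of
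$T_1(x)\subset T_2(x)\subset\ldots$.

\textup{(ii)} There is a set $S_n$ of at most $K_n$ numbers such that
$x-\pi_n(x)\in S_n$ for all $x\in I_1$, and $y+t$ is a vertex of the leaf through $y$
for all $y\in I_n$ and $t\in S_n$.
\end{lemma}

\begin{proof}
(i) We have $T_1(x)=\{x\}$. The graph $T_{n+1}(x)$ either equals $T_n(x)$ or consists
of $k_n+1$ disjoint graphs $T_n(\cdot)$ joined in a row by the edges of a chain. Since
$\pi_n$ fixes $I_n$, the first claim follows. The origins of the edges of $\Gamma_n$
are less than $w_n$, and $w_n\to0$. Hence every edge of $\Gamma_1$ with non-zero origin
is eventually contracted, which gives the second claim.

(ii) Let $S_n$ consist of the sums $\sum_{j<n}i_ja_j$ with integers
$0\leqslant i_j\leqslant k_j$. The $j$th contraction subtracts one of the numbers
$i_ja_j$ from each vertex, so $x-\pi_n(x)\in S_n$. If $y\in I_{j+1}$, then
$y,y+a_j,\ldots,y+k_ja_j$ is a path in $\Gamma_j$ by \eqref{id}. Vertices connected in
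$\Gamma_j$ are connected in $\Gamma_1$ by (i). It remains to apply this for
$j=n-1,\ldots,1$.
\end{proof}

\begin{proposition}\label{two-ends}
The complex $Z$ is of thin type. If $\sum1/k_n<\infty$, then almost every leaf of $Z$
is a tree with exactly two ends.
\end{proposition}

\begin{proof}
Regular leaves are increasing unions of trees, hence trees. By
Lemma~\ref{trees}, the intervals $I_n+t$, $t\in S_n$, cover $I_1$, and the leaf through
any $x\in I_1$ meets each of them, at $\pi_n(x)+t$. Every leaf meets $I_1$, and
$s_n\to0$. So every leaf is dense in $D$, and hence in $Z$.

Next we show that any complex $Z'$ obtained from $Z$ by $\ell\geqslant0$ collapses has
a free arc. The valence is a step function on the support $D'$ of $Z'$. Its mean value
is $2$, because the total width of the bands equals the length of the support: this is
true for $Z$, and a collapse from $J$ subtracts $|J|$ from both. The valence never
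vanishes. Indeed, the leaves of $Z$ are infinite, and an infinite connected graph of
bounded valence stays infinite and connected when vertices of valence one are deleted.
Thus it suffices to find an interval in $D'$ on which the valence is at least $3$.
The valence must then equal $1$ on another interval, and this gives a free arc.

The edge with origin $0$ and color $n\bmod3$ ends at $a_n$ in $\Gamma_n$. In $\Gamma_1$
it therefore leads to the tree $T_n(a_n)$, which contains $a_n$ but not $0$. So it is
the first edge of a simple path from $0$ to $a_n$. The points $a_n$ are all distinct,
so each of the three edges at $0$ begins arbitrarily long simple paths in $\Gamma_1$.
Choose one of length $\ell+1$ for each edge. As the intervals $[0,w_j)$ are open on the
right, the translates of these three paths by any small $x>0$ also lie in $\Gamma_1$.
Each collapse shortens each of them by at most one edge, at the far end. So all small
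$x>0$ have valence $3$ in $Z'$. We have proved that $Z$ is of thin type.

Now let $\sum1/k_n<\infty$. The set $I_n\setminus U_n$ has measure
$s_{n+1}+a_n\leqslant5w_{n+1}$, and $w_{n+1}\leqslant w_1/(k_1\cdots k_n)$. By
Lemma~\ref{trees}(ii),
$$\bigl|\{x\in I_1\;;\;\pi_n(x)\notin U_n\}\bigr|\leqslant5K_nw_{n+1}
\leqslant\frac{5w_1}{k_n}\prod_{j=1}^\infty\Bigl(1+\frac1{k_j}\Bigr).$$
These bounds have a finite sum, and the singular leaves have only countably many
vertices. By the Borel--Cantelli lemma, almost every $x\in D$ lies on a regular leaf
$L$ and satisfies
\begin{equation}\label{good}
\pi_n(x)\in U_n\quad\text{for all large }n.
\end{equation}

Fix such an $x$, and let $n$ be large. The vertex $\pi_n(x)$ has valence two in
$\Gamma_n$. So exactly two edges leave $T_n(x)$, and, $L$ being a tree,
$L\setminus T_n(x)$ has exactly two components. Moreover, $\pi_n(x)$ is an inner vertex
of the chain with bottom $\pi_{n+1}(x)$. By Lemma~\ref{contract}(iii), the two edges
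leaving $T_{n+1}(x)$ are attached to opposite ends of this chain, so they lie on
different sides of $T_n(x)$. Thus each component of $L\setminus T_n(x)$ contains
exactly one component of $L\setminus T_{n+1}(x)$. Since the finite trees $T_n(x)$
exhaust $L$, the leaf has exactly two ends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take any sequence $(k_n)$ with $\sum1/k_n<\infty$. The complex $Z$ has three bands, and
it is symmetric under the involution given by $x\mapsto s_1-x$ on $D$ and by
$(x,t)\mapsto(w_i-x,1-t)$ on $\mathcal B_i$. Its periods form the group
$\mathbb Zw_1+\mathbb Zw_2+\mathbb Zw_3$, so its rank is $3$ by Lemma~\ref{widths}.
Properties (3) and (4) are Proposition~\ref{two-ends}.

There are uncountably many such sequences. The triple $(w_1,w_2,w_3)$ determines the
sequence, because $k_n$ and $w_{n+3}$ are the quotient and the remainder of the
division of $w_n$ by $w_{n+1}+w_{n+2}$. A countable group contains only countably many
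triples. So we obtain uncountably many groups of periods, and hence uncountably many
pairwise non-isomorphic complexes.
\end{proof}

\section{Plane sections of the skew polyhedron $\{4,6\,|\,4\}$}\label{sections}

Let $\widehat N\subset\mathbb R^3$ be the union of the cubes $C(m)=[0,1]^3+2m$,
$m\in\mathbb Z^3$, and of the cubes $C(m)+e_i$, $i=1,2,3$, that connect them. Its
boundary $\widehat M$ is the polyhedron $\{4,6\,|\,4\}$. It is centrally symmetric and
contains all edges of the unit cubic grid. Put $M=\widehat M/2\mathbb Z^3$ and
$$H=\tfrac12(s_1-w_1,\ s_1-w_2,\ s_1-w_3),\qquad
\Pi_h=\{u\in\mathbb R^3\;;\;\langle H,u\rangle=h\}.$$
We consider only planes $\Pi_h$ without integer points. \emph{The trajectories} are the
components of $\Pi_h\cap\widehat M$, oriented as the boundary of $\Pi_h\cap\widehat N$.
They project to leaves of a foliation $\mathcal F_M$ on $M$ with transverse
measure~$|dh|$.

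The pair $(M,H)$ is known to be chaotic \cite{dd,ds15}; we neither use nor reprove
this. The following properties of the sections are also due to \cite{ds15}.

\begin{proposition}
If $\sum1/k_n<\infty$, then:
\begin{enumerate}
\item there is a unit vector $z$ such that, for almost every $h$, every trajectory in
$\Pi_h$ has asymptotic direction $z$ or $-z$;
\item for almost every $h$, the plane $\Pi_h$ contains infinitely many trajectories;
\item $\mathcal F_M$ has exactly two ergodic components with respect to $|dh|$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first recall, following \cite{ds15}, how $Z$ describes the sections. Since
$H_1+H_2+H_3=s_1$, the plane $\Pi_h$ meets $C(m)$ exactly when
$x(m)=h-2\langle H,m\rangle$ lies in $D$. The map $m\mapsto x(m)$ is injective by
Lemma~\ref{widths}, and $x(m)-x(m+e_i)=s_1-w_i$. The cubes $C(m)$, $C(m)+e_i$,
$C(m+e_i)$ form a convex box, and as $2H_i<s_1$, the plane cannot meet the middle one
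alone. So the section of the middle cube is a bridge between the sections of the outer
ones if both are non-empty. Otherwise it is empty or is attached along a side to one
of them. Hence the components of $\Pi_h\cap\widehat N$ are thickened leaves of $Z$,
with one bridge for each edge. A thickened two-ended tree is a strip. It is bounded by
two trajectories, which run from one end to the other in opposite directions.

The points $0$ and $a_n$ lie on one leaf, so $a_n=2\langle H,v_n\rangle$ for a unique
$v_n\in\mathbb Z^3$. We claim that, for some $\delta>0$,
\begin{equation}\label{growth}
|v_n|\geqslant\delta K_n\quad\text{for all large }n.
\end{equation}
By \eqref{id} we have $a_{n+1}=a_{n-2}-k_{n-1}a_{n-1}-k_na_n$, so the $v_n$ satisfy the
same recursion. Any three consecutive $v_n$ are linearly independent, because
$a_{n-1}$, $a_n$, and $a_{n+1}+k_na_n$ are the pairwise sums of the rationally
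independent numbers $w_n,w_{n+1},w_{n+2}$. Take $n_0\geqslant3$ with $k_n\geqslant6$ for
all $n\geqslant n_0$. Choose a linear form $\lambda$ such that $b_n=(-1)^n\lambda(v_n)$
equals $0,0,1$ for $n=n_0-2,n_0-1,n_0$. By induction on $n\geqslant n_0$,
$$b_{n+1}=k_nb_n-k_{n-1}b_{n-1}-b_{n-2}\geqslant(k_n-3)b_n\geqslant k_nb_n/2.$$
As $\prod_{n\geqslant n_0}(k_n-3)/(k_n+1)>0$, this proves \eqref{growth}.

Let $X$ be the union of the edges of $M$. Write a trajectory as a polygonal line
$\gamma(t)$, $t\in\mathbb Z$, with vertices at its successive crossings with the edges
of $\widehat M$. Passing to the next crossing is an invertible transformation of $X$,
defined almost everywhere, that preserves the finite measure $|dh|$. The step
$\gamma(t+1)-\gamma(t)$ is a bounded function on $X$. By Birkhoff's ergodic theorem,
for almost every $h$, each trajectory $\gamma$ in $\Pi_h$ satisfies
$$\gamma(t)=tc_\gamma+o(|t|)\qquad(t\to\pm\infty)$$
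for some vector $c_\gamma$. We may also assume that all points $x(m)\in D$ lie on
regular leaves and satisfy \eqref{good}.

Let $\gamma$ bound the thickened leaf through such a point $x$. For large $n$ the two
edges leaving $T_n(x)$ have origins $\pi_n(x)$ and $\pi_n(x)-a_n$, and the cubes
corresponding to these two points differ by the vector $2v_n$. The trajectory passes
the two bridges at times $t_n^-\to-\infty$ and $t_n^+\to+\infty$. In between it follows
the thickened tree $T_n(x)$, so $t_n^+-t_n^-=O(K_n)$. Also,
$$(t_n^+-t_n^-)(c_\gamma+o(1))=\gamma(t_n^+)-\gamma(t_n^-)=\pm2v_n+O(1).$$
Together with \eqref{growth}, this shows that $c_\gamma\ne0$ and that the lines
$\mathbb Rv_n$ converge to $\mathbb Rc_\gamma$. The limit line does not depend on
$\gamma$, which proves (1). The other boundary curve of the strip passes the same
bridges in the reverse order, so its asymptotic direction is the opposite one.

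Since $c_\gamma\ne0$, a trajectory has $O(R)$ vertices in the ball of radius $R$ about
the origin. But all points of the planar lattice
$\Pi_h\cap(\mathbb Z^2\times\mathbb R)$ are vertices of trajectories. This proves (2).

Let $A\subset D$ be a set of positive measure that contains, with each point, all
vertices of its leaf. By Lemma~\ref{trees}(ii), its relative measure in $I_n$ is the
same as in each of the intervals $I_n+t$, $t\in S_n$, which cover $I_1$. By Lebesgue's
density theorem this relative measure tends to $1$. The same cannot hold for
$D\setminus A$, so $A$ has full measure.

Finally, split $X$, up to a null set, into the invariant sets $X_+$ and $X_-$ where the
asymptotic direction is $z$ and $-z$. Each of them contains exactly one leaf of
$\mathcal F_M$ for almost every leaf of $Z$. This correspondence of leaves respects
measurable sets and null sets, since it is induced by the piecewise isometry $X\to D$
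that assigns to a crossing the number $x(m)$ of an adjoining polygon $\Pi_h\cap C(m)$.
So both $X_+$ and $X_-$ have positive measure, and both are ergodic by the previous
paragraph. This proves (3).
\end{proof}

\end{document}
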